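\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\I}{{\cal I}}
\newcommand{\N}{{\cal N}}
\begin{document}

\title{HOW LARGE IS THE WEAK $\theta$-TERM\\ IN THE LEFT-RIGHT MODEL?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the complete leading semiclassical $\theta$ dependence of the
vacuum energy in the $SU(2)_L\times SU(2)_R$ model with arbitrary Yukawa
matrices. It comes from a pair of instantons, one in each group. We do the
integral over the Higgs bidoublet in closed form for all sizes, separations
and orientations of the pair. The answer has seven terms. The result of Anselm
and Johansen approximates the smallest of them. The largest exceeds it by
about $7\cdot10^{-4}(v_R/v)^{12}$, where $v$ and $v_R\gg v$ are the two
breaking scales. This is $10^{18}$ for $M(W_R)\simeq5$~TeV. The same pairs give
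$\theta$-dependent corrections to the Yukawa couplings, which conserve baryon
number and are not suppressed by any power of $v/v_R$.
\end{abstract}

\section{Introduction}

The vacuum angle of the weak $SU(2)$ group can be removed from the standard
model by an anomalous rotation of the fermions \cite{tH,AJ1,AJ}. It becomes
physical when no such rotation is left. This happens if $B+L$ is broken
explicitly \cite{AJ,FP}, for example by grand unification \cite{SV}. The vacuum
energy in that case has been studied repeatedly, mostly as a potential for a
very light axion \cite{NWY,MPS,NDA,Sesma,BW}.

Anselm and Johansen \cite{AJ} found a second mechanism, which needs no explicit
violation of baryon number. In the $SU(2)_L\times SU(2)_R$ model the anomalies
of the two groups cancel if the two topological charges are equal. They
estimated the resulting energy density as
\begin{equation}
\epsilon\;\propto\;
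m_em_\mu m_\tau m_d^3m_c^3m_t^3\,\frac{M^3(W_L)}{M^{11}(W_R)}\;
e^{-8\pi^2/g_L^2-8\pi^2/g_R^2}\cos(\theta_L+\theta_R).
\label{old}
\end{equation}
The mechanism has been noted since \cite{LPT}, but we know of no later
calculation of this energy.

Three approximations enter (\ref{old}). The classical Higgs field is taken to
be a product of two one-instanton profiles, although the instantons overlap.
The scalar determinant is factorized in the same way. Finally, the Higgs field
in the Yukawa vertices is replaced by its classical value. The purpose of this
paper is to remove all three. The last one matters most. For
$M(W_R)\gg M(W_L)$ we obtain, instead of (\ref{old}),
\begin{equation}
\epsilon\;\propto\;|\I|\;M^3(W_L)\,M(W_R)\;
e^{-8\pi^2/g_L^2-8\pi^2/g_R^2}\cos(\theta_L+\theta_R+\arg\I),
\label{new}
\end{equation}
where $\I$ is a polynomial of degree twelve in the Yukawa couplings. In
(\ref{old}) and (\ref{new}) each gauge coupling is normalized at the breaking
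scale of its own group. The complete formula is eq.~(\ref{master}), and the
coefficient in (\ref{new}) is given by eq.~(\ref{main}).

The reason for the difference is simple. The fermion zero modes bind the two
instantons together, so both have a size of order $1/v_R$. At such distances
the fluctuations of the bidoublet are of order $v_R$, while its mean value is
only $v$. The twelve Yukawa vertices are therefore saturated by six Higgs
propagators rather than by twelve vacuum expectation values.

The idea of closing zero modes with Higgs lines is well known for a single
small instanton \cite{FR,AH,CSR,NDA,Sesma}. Here the scalar moves in the fields
of two independent instantons and its exchange is what binds them. General
multi-instanton formulae for tensor product representations exist for the
propagator \cite{CGT}, the determinant \cite{Jack} and, in supersymmetric
theories, the classical scalar field \cite{DHKM}. The corresponding formulae of
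sect.~3 are special cases of these, which we derive directly in the explicit
form needed. The new results are the vacuum energy (sect.~4) and the induced
Yukawa couplings (sect.~5). Both hold to leading order in the weak-coupling
expansion described in sect.~2. We do not compute higher orders.

\section{Weak $\theta$-Term in the Left-Right Model}

We use left-handed Weyl fields: twelve doublets $q^A$ of $SU(2)_L$ and twelve
doublets $q^{cA}$ of $SU(2)_R$. The index $A$ runs over the coloured quarks and
the leptons of three generations. The bidoublet $\chi\to U_L\chi U_R^\dagger$
is a complex $2\times2$ matrix with kinetic term
$\tr(D_\mu\chi)^\dagger D_\mu\chi$. The Yukawa interaction is
\begin{equation}
{\cal L}_Y=(q^A)^T\varepsilon M_{AB}\,q^{cB}+{\rm H.c.},\qquad
M=h\chi+\tilde h\tilde\chi,\qquad \tilde\chi=\tau_2\chi^*\tau_2 ,
\label{yuk}
\end{equation}
where $\varepsilon=i\tau_2$. The $12\times12$ matrices $h,\tilde h$ conserve
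colour and $B-L$ and are otherwise arbitrary. The vacuum value of $\chi$ and
the up and down mass matrices are
\begin{equation}
\begin{gathered}
\chi_0={\rm diag}(\kappa_1,\kappa_2),\qquad
v^2=2\tr\chi_0^\dagger\chi_0=(246~{\rm GeV})^2,\\
M_u=h\kappa_1+\tilde h\kappa_2^*,\qquad M_d=h\kappa_2+\tilde h\kappa_1^* .
\end{gathered}
\end{equation}
As in \cite{AJ}, the remaining scalars do not couple to fermions. We take each
of them to be charged under only one $SU(2)$, and give vacuum values only to
those charged under $SU(2)_R$. They add $\pi^2v_R^2\rho_R^2$ to the action of an
$SU(2)_R$ instanton of size $\rho_R$ \cite{tH}. This defines $v_R$. For one
doublet $H_R$ it means $|\langle H_R\rangle|=v_R/\sqrt2$.

A sector with topological charges $Q_L,Q_R$ has weight
$e^{i\theta_LQ_L+i\theta_RQ_R}$. The rotation $q\to e^{i\alpha}q$,
$q^c\to e^{-i\alpha}q^c$ preserves the action and multiplies its partition
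function by $e^{12i\alpha(Q_L-Q_R)}$. Hence only $Q_L=Q_R$ contributes
\cite{AJ}, and the angles enter through
\begin{equation}
\theta=\theta_L+\theta_R .
\end{equation}
This is the $2\theta$ of ref.~\cite{AJ}. The sign convention for the fermion
measure is included in its definition. The leading $\theta$-dependent part of
the energy density is
\begin{equation}
\epsilon=-\frac{2}{V_4}\,{\rm Re}\,\frac{e^{i\theta}Z(1,1)}{Z(0,0)} .
\label{edef}
\end{equation}

Let the quartic couplings and the squares of the gauge and Yukawa couplings be
of order $\lambda\ll1$, with the vacuum values fixed. Squared masses are then
$O(\lambda v_R^2)$, while the relevant sizes will be $\rho\sim1/v_R$. At leading
order of the constrained instanton expansion \cite{tH,Affleck}, the two gauge
fields are ordinary instantons. The scalar potential, the mixing of scalar and
gauge fluctuations, and the exchange of gluons and $B-L$ bosons give
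corrections of order $\lambda$, up to logarithms. Exactly twelve Yukawa
vertices are needed to absorb the 24 fermion zero modes.

At this order the integral over $\chi$ is a Gaussian integral of a polynomial.
The scalar action is of order one, not $1/\lambda$. There is thus no small
parameter which allows one to replace $\chi$ by its classical value.

For each $SU(2)$ we use 't~Hooft's measure \cite{tH}, as collected in
\cite{CSR}. With Pauli-Villars couplings $g=g(v_R)$ it reads
\begin{equation}
c\left(\frac{8\pi^2}{g^2}\right)^4e^{-8\pi^2/g^2}(v_R\rho)^b\,
\frac{d^4x\,d\rho}{\rho^5}\,dU\prod_{A=1}^{12}\rho^{1/2}d\eta^A ,
\label{thooft}
\end{equation}
\begin{equation}
c=\frac{1}{4\pi^2}\exp\Big[-\alpha(1)+12\alpha(\tfrac12)-\sum\alpha(t)\Big],
\qquad b=\frac{10}{3}-\sum\frac{t(t+1)(2t+1)}{9}.
\end{equation}
Here $\int dU=1$, the $\eta^A$ are the coefficients of the normalized zero
modes, $\alpha(\frac12)=0.145873$ and $\alpha(1)=0.443307$. The sums run over
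complex scalar multiplets of isospin $t$, and $\chi$ counts as two doublets.
Therefore $b_L,b_R\le3$. We assume
\begin{equation}
p\equiv\tfrac12(b_L+b_R)-2>0 .
\label{pdef}
\end{equation}
Otherwise the energy is dominated by instantons at the ultraviolet cutoff. In
the minimal model, whose scalars are $\chi$ and one doublet $H_R$,
\begin{equation}
b_L=3,\quad b_R=\tfrac{17}{6},\quad p=\tfrac{11}{12},\quad
c_L=0.0699,\quad c_R=0.0604 .
\label{minimal}
\end{equation}
The only field which feels both instantons is $\chi$, and we turn to it now.

\section{Higgs Bidoublet in the Field of Two Instantons}

We write vectors as matrices, $y=y_\mu e_\mu$ with $e_\mu=(i\vec\tau,1)$, and
denote their Hermitian conjugates by a bar. For any $2\times2$ matrix $Z$,
\begin{equation}
\bar ye_\mu+\bar e_\mu y=2y_\mu,\qquad \bar e_\mu Ze_\mu=2\tr Z .
\label{alg}
\end{equation}
In the regular gauge the instanton $i=L,R$ is
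\begin{equation}
A^i_\mu=\frac{\bar y_ie_\mu-y_{i\mu}}{\Delta_i},\qquad
y_i=x-x_i,\qquad \Delta_i=|y_i|^2+\rho_i^2 .
\end{equation}
On doublets $D_\mu=\partial_\mu+A_\mu$, and
$D_\mu\chi=\partial_\mu\chi+A^L_\mu\chi-\chi A^R_\mu$. We put the orientations
$U_L,U_R$ into the boundary condition:
\begin{equation}
\chi\to\frac{\bar xVx}{|x|^2}\quad(|x|\to\infty),\qquad
V=U_L^\dagger\chi_0U_R,\qquad \tr V=\tr\chi_0W,
\label{bc}
\end{equation}
where $W=U_RU_L^\dagger$.

For one instanton, differentiation and (\ref{alg}) give
\begin{equation}
D_\mu\frac1{\Delta^{1/2}}=-\frac{\bar e_\mu y}{\Delta^{3/2}},\qquad
D_\mu\frac{\bar y}{\Delta^{1/2}}=\frac{\rho^2\bar e_\mu}{\Delta^{3/2}},\qquad
D_\mu\frac{\bar e_\mu}{\Delta^{3/2}}=0 .
\label{basic}
\end{equation}
The last relation is the Weyl equation for the zero mode. Normalized to unity,
this mode is $\psi^{i\alpha}=(\rho/\pi)\Delta^{-3/2}\varepsilon^{i\alpha}$.
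We insert the modes of $q$ and $q^c$ into (\ref{yuk}) and integrate over their
coefficients, including the factors $\rho^{1/2}$ of (\ref{thooft}). The result
is
\begin{equation}
P(\zeta,\zeta^*)=\det(h\zeta+\tilde h\zeta^*),\qquad
\zeta=\frac{(\rho_L\rho_R)^{3/2}}{\pi^2}\,(u^3,\chi),
\label{zeta}
\end{equation}
where $u=(\Delta_L\Delta_R)^{-1/2}$ is regarded as a multiple of the unit
matrix and $(\chi,\chi')=\int d^4x\tr\chi^\dagger\chi'$. The fermions thus
depend on $\chi$ through a single complex Gaussian variable $\zeta$. We need its
mean and its variance, as well as the classical action and the determinant.

It follows from (\ref{basic}) that $D^2\Delta^{-1/2}=-4\Delta^{-3/2}$ and
$D^2(\bar y\Delta^{-1/2})=0$. The Leibniz rule and (\ref{alg}) then give
\begin{align}
D^2u&=-4u^3(\Delta_L+\Delta_R-2y_{L\mu}y_{R\mu})=-4\Sigma u^3,
\label{key}\\
D^2(u\,\bar y_LVy_R)&=4\rho_L^2\rho_R^2\,u^3\tr V .
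\end{align}
The quantity $\Sigma$ does not depend on $x$. With $x_0=x_L-x_R$,
\begin{equation}
\Sigma=x_0^2+\rho_L^2+\rho_R^2\equiv2\rho_L\rho_R\cosh\xi .
\end{equation}
Here $\xi$ is the distance between the two instantons in the hyperbolic metric
$(dx^2+d\rho^2)/\rho^2$. The solution of $D^2\chi=0$ obeying (\ref{bc}) is
therefore
\begin{equation}
\chi_{cl}=u\left(\bar y_LVy_R+\frac{\rho_L^2\rho_R^2}{\Sigma}\tr V\right).
\label{cl}
\end{equation}
It is unique because $-D^2$ is positive. Its action is the surface term
$\pi^2r^3\partial_r\tr\chi_{cl}^\dagger\chi_{cl}$ at $r=|x|\to\infty$, which is
\begin{equation}
S_\chi=\pi^2\left[v^2(\rho_L^2+\rho_R^2)
-\frac{4\rho_L^2\rho_R^2}{\Sigma}\,|\tr\chi_0W|^2\right]\ge0 .
\label{action}
\end{equation}

The mean of $\zeta$ is also a surface term. We write $u^3=-D^2u/4\Sigma$ and
integrate by parts twice. At infinity $D_ru\simeq-2/r^3$,
$D_r\chi_{cl}=O(r^{-3})$ and $\tr\chi_{cl}\to\tr V$. Hence
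$(u^3,\chi_{cl})=\pi^2\tr V/\Sigma$, or
\begin{equation}
\zeta_0\equiv\langle\zeta\rangle
=\frac{\sqrt{\rho_L\rho_R}}{2\cosh\xi}\,\tr\chi_0W .
\label{mean}
\end{equation}
The dependence $1/\Sigma$ was proposed as an interpolation in eq.~(A.5) of
\cite{AJ}. We see that it is exact.

For the variance we need the propagator $G=(-D^2)^{-1}$ only on the source
$u^3$. By (\ref{key}), $Gu^3=u/4\Sigma$. The remaining integral is done with
one Feynman parameter:
\begin{equation}
F\equiv\int d^4x\,u^4=\frac{\pi^2}{\rho_L^2\rho_R^2}
\int_0^\infty\frac{\tau\,d\tau}{(\tau^2+2\tau\cosh\xi+1)^2}
=\frac{\pi^2f(\xi)}{2\rho_L^2\rho_R^2},
\label{F}
\end{equation}
where $f(\xi)=(\xi\cosh\xi-\sinh\xi)/\sinh^3\xi$. Thus
$\langle(\zeta-\zeta_0)^2\rangle=0$ and
\begin{equation}
s(\xi)\equiv\langle|\zeta-\zeta_0|^2\rangle
=\frac{(\rho_L\rho_R)^3}{\pi^4}\,\frac{F}{2\Sigma}
=\frac{\xi-\tanh\xi}{8\pi^2\sinh^3\xi}.
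\label{var}
\end{equation}
For coincident instantons $\tr\chi$ is a free field. The value $s(0)=1/24\pi^2$
agrees with the loop integral for a gauge singlet in \cite{CSR}.

It remains to find $\Gamma=\ln\det(-D^2)$. The two measures (\ref{thooft})
already contain $\Gamma_L$ and $\Gamma_R$, its values for each instanton alone.
The missing factor is $e^{-K}$, with $K=\Gamma-\Gamma_L-\Gamma_R$. To compute it
we need the full propagator. For a doublet it is \cite{BCCL}
\begin{equation}
\frac{T(x,x')}{4\pi^2|z|^2},\qquad
T=\frac{\rho^2+\bar yy'}{\sqrt{\Delta\Delta'}},\qquad z=x-x',
\end{equation}
where primes refer to $x'$. By (\ref{basic}),
$D_\mu T=-\rho^2\bar e_\mu z/(\Delta^3\Delta')^{1/2}$. We apply $D^2$ to
$T_LZ\bar T_R/4\pi^2|z|^2$, with $Z$ a constant matrix. Apart from the delta
function, only the cross term of the Leibniz rule survives. It equals
$\rho_L^2\rho_R^2u^3(x)u(x')\tr Z/\pi^2$, and (\ref{key}) shows how to cancel
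it:
\begin{equation}
G(x,x')Z=\frac{T_LZ\bar T_R}{4\pi^2|z|^2}
+\frac{\rho_L^2\rho_R^2}{4\pi^2\Sigma}\,u(x)u(x')\tr Z .
\label{green}
\end{equation}

We now use the standard variational formula \cite{BC}. For a variation within
self-dual fields, $\delta\Gamma={\rm Tr}[\delta(-D^2)G_{reg}]$. Here
$G_{reg}=G-\Phi/4\pi^2|z|^2$ is regular at $z=0$, and $\Phi$ is the parallel
transporter along the straight line. Write $T_i=\Phi_i+4\pi^2|z|^2R_i$. The
first term of (\ref{green}) then contributes to $G_{reg}Z$ the expression
\[
R_LZ\bar\Phi_R+\Phi_LZ\bar R_R+4\pi^2|z|^2R_LZ\bar R_R .
\]
The operator $\delta(-D^2)$ is of first order, so the last piece drops out at
$z=0$. Moreover $D_\mu\Phi_i=0$ at $z=0$, and $\delta A^i_\mu$ is traceless.
The first two pieces therefore give exactly $\delta\Gamma_L+\delta\Gamma_R$.
So $\delta K$ comes from the second term of (\ref{green}) alone.

Varying (\ref{key}) and taking the scalar product with $u$, we get
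$(u,\delta(-D^2)u)=8F\delta\Sigma+4\Sigma\delta F$. With (\ref{F}) this gives
\begin{equation}
\delta K=\frac{\rho_L^2\rho_R^2}{\pi^2\Sigma^2}\,\delta(\Sigma^2F)
=\frac{\delta(f\cosh^2\xi)}{2\cosh^2\xi}.
\end{equation}
The solution which vanishes for distant instantons is
\begin{equation}
K(\xi)=\ln(2\cosh\xi)-\xi\coth\xi+\tfrac12f(\xi).
\label{K}
\end{equation}

There is an independent check. At $\xi=0$ the bidoublet is a triplet plus a
singlet, so 't~Hooft's determinants require
$K(0)=\alpha(1)-4\alpha(\frac12)=-0.140185$. Eq.~(\ref{K}) gives
$\ln2-\frac56=-0.140186$, in agreement to the accuracy of the quoted
$\alpha$'s.

We note also that $2K'\sinh^4\xi=\sinh\xi\cosh\xi+2\tanh\xi-3\xi$. This
vanishes at $\xi=0$ and has derivative $2(\cosh\xi-1/\cosh\xi)^2\ge0$. Hence
$K$ increases, and
\begin{equation}
1\le e^{-K}\le\tfrac12e^{5/6}<1.151 .
\label{Kbound}
\end{equation}

\section{Vacuum Energy}

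Collecting the factors, we obtain the density of pairs
\begin{equation}
dn=\N\,\frac{d^4x_0\,d\rho_L\,d\rho_R}{\rho_L^5\rho_R^5}\,dW\,
(v_R\rho_L)^{b_L}(v_R\rho_R)^{b_R}\,
e^{-K-S_\chi-\pi^2v_R^2\rho_R^2},
\label{dn}
\end{equation}
\begin{equation}
\N=c_Lc_R\left(\frac{8\pi^2}{g_L^2}\right)^4
\left(\frac{8\pi^2}{g_R^2}\right)^4e^{-8\pi^2/g_L^2-8\pi^2/g_R^2}.
\end{equation}
From here on both couplings are taken at the scale $v_R$. Wick's theorem for
the average of (\ref{zeta}) turns (\ref{edef}) into
\begin{equation}
\boxed{\;\epsilon=\sum_{k=0}^6\epsilon_k,\qquad
\epsilon_k=-2\,{\rm Re}\;e^{i\theta}\!\int dn\;\frac{s^k}{k!}
\left(\frac{\partial^2}{\partial\zeta_0\,\partial\zeta_0^*}\right)^{k}
\det(h\zeta_0+\tilde h\zeta_0^*)\;}
\label{master}
\end{equation}
with $S_\chi$, $\zeta_0$, $s$ and $K$ given by (\ref{action}), (\ref{mean}),
(\ref{var}) and (\ref{K}). This is the complete leading-order result. It
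involves no expansion in $v/v_R$ or in the overlap of the instantons. The term
$\epsilon_k$ has $k$ Higgs propagators. We show in the Appendix that all seven
integrals converge absolutely and that
\begin{equation}
\epsilon_k=\N v_R^4\;O\big((v/v_R)^{12-2k}\big).
\label{order}
\end{equation}

The flavour structure of the largest term is
\begin{equation}
\I\equiv\I(h,\tilde h)=\hbox{coefficient of }t^6\hbox{ in }
\det(h_q+t\tilde h_q)^3\det(h_l+t\tilde h_l),
\label{inv}
\end{equation}
where $q$ and $l$ label the $3\times3$ quark and lepton blocks. A change of
fermion basis rotates the phase of $\I$, and the anomaly shifts $\theta$ by the
opposite amount. The invariant angle is
\begin{equation}
\bar\theta=\theta_L+\theta_R+\arg\I .
\end{equation}

If $\kappa_2=0$, this invariant controls the whole sum. The change
$W\to We^{i\beta\tau_3}$ then rotates the phase of $\zeta_0$ and leaves $dn$
unchanged. Only the monomial $\I|\zeta|^{12}$ in $P$ survives, and
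\begin{equation}
\epsilon=-2|\I|\cos\bar\theta\int dn\,\langle|\zeta|^{12}\rangle .
\end{equation}
The integral is positive. For $\kappa_2=0$ and any $v/v_R$, the leading-order
energy therefore depends on $\theta$ if and only if $\I\ne0$.

Now let $v\ll v_R$, with any ratio $\kappa_2/\kappa_1$. The integrand of
$\epsilon_6$ is $6!\,s^6\I$. The integrations are done in the Appendix and give
\begin{equation}
\boxed{\;\epsilon=-\frac{720\,\Gamma(p)}{\pi^{2p}}\,J(b_L,6,0)\;\N\,v_R^4
\left[\,|\I|\cos\bar\theta+O(v^2/v_R^2)\right]\;}
\label{main}
\end{equation}
Here $J$ is the positive one-dimensional integral (\ref{J}), and the remainder
is also of degree twelve in the Yukawa couplings. For the minimal model
(\ref{minimal}),
\begin{equation}
\epsilon\simeq-9.2\cdot10^{-16}\left(\frac{8\pi^2}{g_L^2}\right)^4
\left(\frac{8\pi^2}{g_R^2}\right)^4e^{-8\pi^2/g_L^2-8\pi^2/g_R^2}\;
v_R^4\,|\I|\cos\bar\theta .
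\label{number}
\end{equation}
This does not vanish when $v\to0$, although all fermions are then massless. If
$g_L$ is run down to $v$ with $b_L=3$, as in \cite{AJ}, the factor $v_R^4$
becomes $v^3v_R$. This is the form (\ref{new}).

The term considered in \cite{AJ} is $\epsilon_0$. With $w=W_{11}$, its
determinant is proportional to $\det(M_uw+M_dw^*)$. Since
$\int dW|w|^{12}=1/7$, we have for $v\ll v_R$
\begin{equation}
\epsilon_0=-\frac{\Gamma(p+6)}{7\pi^{2p+12}}\,J(b_L+6,0,12)\,
\frac{\N}{v_R^8}\;{\rm Re}\big[e^{i\theta}\I(M_u,M_d)\big].
\label{e0}
\end{equation}
For diagonal masses, $K=0$, $b_L=b_R=3$ and $c_R=c_L$, this reproduces
eq.~(A.17) of \cite{AJ} multiplied by $2^{12}$. The factor arises because the
zero modes printed in eq.~(53) of that paper have squared norm $1/2$. We
compare with the larger value (\ref{e0}). In the minimal model with
$\kappa_2=0$,
\begin{equation}
\frac{\epsilon_6}{\epsilon_0}\simeq7\cdot10^{-4}
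\left(\frac{v_R}{v}\right)^{12}.
\label{ratio}
\end{equation}
For $v_R=15$~TeV, which is $M(W_R)\simeq5$~TeV at $g_R=g_L$, the ratio is about
$10^{18}$.

The energy is still extremely small. At this $v_R$, with the values
$g_L=g_R=0.637$ used in \cite{AJ}, eq.~(\ref{number}) gives
$\epsilon\sim-10^{-149}|\I|\cos\bar\theta$~GeV$^4$. If $\theta$ is promoted to
a field $a/f_a$ which has no colour anomaly (the arion of \cite{AJ}), then
$m_a^2f_a^2$ is the amplitude of the cosine in (\ref{main}). In our example
$m_a$ is $10^9$ times larger than (\ref{e0}) would give, but it remains far
below the Hubble scale for $f_a=10^{10}$~GeV.

\section{Weak $\theta$-Term in the Yukawa Couplings}

The same pairs make the couplings of the low-energy theory depend on $\theta$.
Consider $\langle q^A(x)q^{cB}(x')\rangle$ in the sector $(1,1)$, in a constant
background $\chi_0\ll v_R$. Two zero modes are now taken by the external
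fields. The other 22 give $(\rho_L\rho_R)^{1/2}P_{AB}$, where $P_{AB}$ is the
cofactor of the element $AB$ in the determinant (\ref{zeta}).

Far from the pair, and in the singular gauge, each zero mode equals $2\pi\rho$
times the free Weyl propagator acting on the constant spinor $U\varepsilon$.
The pair thus acts as a local vertex. We average it over
$U_{L,R}\to U_{L,R}\,\Omega$, which leaves $W$ fixed, using
$\int d\Omega\,\Omega^{a\alpha}\Omega^{b\beta}
=\frac12\varepsilon^{ab}\varepsilon^{\alpha\beta}$. This leaves a Lorentz scalar
with isospin structure $\frac12W^\dagger$. It corrects the matrix
$\tilde M=h^*\tilde\chi_0+\tilde h^*\chi_0$ of the conjugate term in
(\ref{yuk}):
\begin{equation}
\delta\tilde M_{AB}=2\pi^2e^{i\theta}\int dn\,(\rho_L\rho_R)^{3/2}\,
W^\dagger\langle P_{AB}\rangle .
\label{dM}
\end{equation}
For coincident instantons with $W=1$, the fields $q$ and $q^c$ form Dirac
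doublets. The integrand then reduces, in sign and normalization, to the known
instanton-induced mass for two colours \cite{SVZ}.

We expand (\ref{dM}) to first order in $\chi_0$. To this order the Gaussian
weight of $\zeta$ is the centred one times
$1+(\zeta_0\zeta^*+\zeta_0^*\zeta)/s$. Also
$\zeta P_{AB}=\partial P/\partial h_{AB}$ and
$\zeta^*P_{AB}=\partial P/\partial\tilde h_{AB}$, while the centred average of
$P$ is $6!\,s^6\I$. Hence
\begin{equation}
\langle P_{AB}\rangle=6!\,s^5\left(
\zeta_0\frac{\partial\I}{\partial\tilde h_{AB}}
+\zeta_0^*\frac{\partial\I}{\partial h_{AB}}\right).
\end{equation}
Using (\ref{mean}) and $\int dW\,W^\dagger\tr\chi_0W=\chi_0/2$, we find
\begin{equation}
\delta h^*_{AB}=\gamma\,e^{i\theta}\frac{\partial\I}{\partial h_{AB}},\qquad
\delta\tilde h^*_{AB}=\gamma\,e^{i\theta}
\frac{\partial\I}{\partial\tilde h_{AB}},
\label{dh}
\end{equation}
\begin{equation}
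\gamma=\frac{360\,\Gamma(p+2)}{\pi^{2p+2}}\,J(b_L+2,5,1)\,\N>0 .
\end{equation}
The derivatives refer to the entries of the $12\times12$ matrices.

These corrections conserve $B$ and $L$ and contain no power of $v/v_R$. They
violate CP even if all Yukawa couplings are real. For example, take
$\kappa_2=0$ and diagonal positive couplings $y_f$. The phase of the quark mass
determinant, which enters the strong CP angle, changes at fixed $\chi_0$ by
\begin{equation}
\delta\sum_f\arg m_f=-\frac{\gamma}{3}\,\sin\theta
\sum_f\frac1{y_f}\frac{\partial\I}{\partial y_f},
\qquad f=u,d,s,c,b,t .
\end{equation}
The factor $1/3$ appears because each $y_f$ occupies three diagonal entries.
In this case $\I$ is a polynomial with positive coefficients, so the terms of
the sum cannot cancel.

\appendix
\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

At fixed $\rho_R$ the measure $d^4x_0\,d\rho_L/\rho_L^5$ is the volume element
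of five-dimensional hyperbolic space. A sphere of radius $\xi$ around the
$SU(2)_R$ instanton has area $(8\pi^2/3)\sinh^4\xi$. Let $\varphi_b(\xi)$ be the
mean of $(\rho_L/\rho_R)^b$ over this sphere. The function $\rho^b$ is an
eigenfunction of the Laplacian
$\rho^2(\partial_\rho^2+\partial_x^2)-3\rho\partial_\rho$ with eigenvalue
$b(b-4)$. Therefore $\varphi_b''+4\coth\xi\,\varphi_b'=b(b-4)\varphi_b$, with
$\varphi_b(0)=1$. The regular solution is
\begin{equation}
\varphi_b=\frac{3(\nu\cosh\nu\xi\,\sinh\xi-\sinh\nu\xi\,\cosh\xi)}
{\nu(\nu^2-1)\sinh^3\xi},\qquad\nu=b-2,
\label{sph}
\end{equation}
understood as a limit at $\nu=0,\pm1$. We define
\begin{equation}
J(b,k,m)=\frac{8\pi^2}{3}\int_0^\infty d\xi\,\sinh^4\xi\;\varphi_b(\xi)\,
\frac{e^{-K(\xi)}\,s^k(\xi)}{(2\cosh\xi)^m}.
\label{J}
\end{equation}
At large $\xi$, up to powers of $\xi$, we have
$\varphi_b\sinh^4\xi\sim e^{\max(b,4-b)\xi}$ and $s\sim e^{-3\xi}$. So $J$ is
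finite if
\begin{equation}
\max(b,4-b)<3k+m .
\label{conv}
\end{equation}

Let $dn_0$ be the measure (\ref{dn}) with $S_\chi$ omitted. The integral over
$\rho_R$ is then elementary, and for $a\ge0$
\begin{equation}
\int dn_0\,\frac{(\rho_L\rho_R)^a\,s^k}{(2\cosh\xi)^m}
=\N\,v_R^{4-2a}\,\frac{\Gamma(p+a)}{2\pi^{2p+2a}}\,J(b_L+a,k,m).
\label{basicint}
\end{equation}

The integrand of $\epsilon_k$ is $s^k$ times a homogeneous polynomial of degree
$m=12-2k$ in $\zeta_0,\zeta_0^*$. We have
$|\zeta_0|\le v\sqrt{\rho_L\rho_R}/(2\cosh\xi)$ and $dn\le dn_0$. Hence
$|\epsilon_k|$ is at most $v^m$ times (\ref{basicint}) with $a=6-k$, times a
constant depending on the Yukawa couplings. Eq.~(\ref{pdef}) implies
$1<b_L\le3$, so (\ref{conv}) holds for every $k$. This proves (\ref{order}).

In $\epsilon_6$ we use $0\le1-e^{-S_\chi}\le\pi^2v^2(\rho_L^2+\rho_R^2)$. Both
$J(b_L,6,0)$ and $J(b_L+2,6,0)$ are finite, so replacing $dn$ by $dn_0$ makes a
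relative error $O(v^2/v_R^2)$. Eq.~(\ref{basicint}) with $(a,k,m)=(0,6,0)$ then
gives (\ref{main}). In $\epsilon_0$ the same replacement is justified as
$v/v_R\to0$ by dominated convergence, and $(a,k,m)=(6,0,12)$ gives (\ref{e0}).
The coefficient $\gamma$ is $720\pi^2$ times (\ref{basicint}) with
$(a,k,m)=(2,5,1)$.

We finish with the numbers for the minimal model. Eq.~(\ref{sph}) gives
$\varphi_3=3(\sinh\xi\cosh\xi-\xi)/(2\sinh^3\xi)$, so that
\begin{equation}
\begin{gathered}
J(3,6,0)=\frac{4\pi^2}{(24\pi^2)^6}\int_0^\infty j(\xi)\,d\xi,\\
j=\sinh\xi\,(\sinh\xi\cosh\xi-\xi)\,e^{-K}(24\pi^2s)^6 .
\end{gathered}
\end{equation}
The function $j$ is even, analytic and rapidly decreasing, which makes the
trapezoidal rule converge quickly. Its values are
\[
\begin{array}{c|cccccccc}
\xi&0&0.3&0.6&0.9&1.2&1.5&1.8&2.1\\ \hline
10^3j&0&3.93&16.88&11.13&2.61&0.31&0.02&0.00
\end{array}
\]
and they give $\int j\,d\xi\simeq0.0105$. The integral is saturated at
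$\xi\lesssim1$, where the instantons overlap strongly. Inserting this value,
$\Gamma(\frac{11}{12})=1.056$ and (\ref{minimal}) into (\ref{main}), we get
(\ref{number}).

With $e^{-K}$ omitted, $J(9,0,12)$ equals
\begin{equation}
\int\frac{d^4x_0\,d\rho\;\rho^{16}}{(x_0^2+\rho^2+1)^{12}}
=\frac{\pi^2}{110}\cdot\frac{715\pi}{2^{17}}=\frac{13\pi^3}{2^{18}} .
\end{equation}
By (\ref{Kbound}) the true value is larger by a factor between 1 and 1.151.
For $\kappa_2=0$ we have $\I(M_u,M_d)=(v^2/2)^6\,\I$, and therefore
\begin{equation}
\frac{\epsilon_6}{\epsilon_0}=7!\,(2\pi^2)^6\,\frac{\Gamma(p)}{\Gamma(p+6)}\,
\frac{J(3,6,0)}{J(9,0,12)}\left(\frac{v_R}{v}\right)^{12}.
\end{equation}
The coefficient lies between $6.7\cdot10^{-4}$ and $7.8\cdot10^{-4}$, which is
eq.~(\ref{ratio}).

\begin{thebibliography}{99}
\bibitem{tH} G.~'t~Hooft, Phys. Rev. Lett. 37 (1976) 8; Phys. Rev. D14 (1976)
3432, erratum D18 (1978) 2199.
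\bibitem{AJ1} A.A.~Anselm and A.A.~Johansen, Nucl. Phys. B407 (1993) 313.
\bibitem{AJ} A.A.~Anselm and A.A.~Johansen, Nucl. Phys. B412 (1994) 553,
hep-ph/9305271. Equation numbers refer to the preprint.
\bibitem{FP} P.~Fileviez P\'erez and H.H.~Patel, Phys. Lett. B732 (2014) 241,
arXiv:1402.6340.
\bibitem{SV} M.~Shifman and A.~Vainshtein, arXiv:1701.00467.
\bibitem{NWY} Y.~Nomura, T.~Watari and T.~Yanagida, hep-ph/0004182.
\bibitem{MPS} L.~McLerran, R.~Pisarski and V.~Skokov, Phys. Lett. B713 (2012)
301, arXiv:1204.2533.
\bibitem{NDA} C.~Cs\'aki, R.T.~D'Agnolo, E.~Kuflik and M.~Ruhdorfer,
arXiv:2311.09285.
\bibitem{Sesma} P.~Sesma, arXiv:2411.00101.
\bibitem{BW} P.~Bittar and C.E.M.~Wagner, arXiv:2607.13128.
\bibitem{LPT} A.J.~Long, H.H.~Patel and M.~Trodden, arXiv:1507.00654.
\bibitem{FR} J.M.~Flynn and L.~Randall, Nucl. Phys. B293 (1987) 731.
\bibitem{AH} P.~Agrawal and K.~Howe, arXiv:1710.04213.
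\bibitem{CSR} C.~Cs\'aki, M.~Ruhdorfer and Y.~Shirman, arXiv:1912.02197.
\bibitem{CGT} E.~Corrigan, P.~Goddard and S.~Templeton, Nucl. Phys. B151 (1979)
93.
\bibitem{Jack} I.~Jack, Nucl. Phys. B174 (1980) 526.
\bibitem{DHKM} N.~Dorey, V.V.~Khoze and M.P.~Mattis, hep-th/9607066;
N.~Dorey, T.J.~Hollowood, V.V.~Khoze and M.P.~Mattis, Phys. Rept. 371 (2002)
231, hep-th/0206063.
\bibitem{Affleck} I.~Affleck, Nucl. Phys. B191 (1981) 429.
\bibitem{BCCL} L.S.~Brown, R.D.~Carlitz, D.B.~Creamer and C.~Lee, Phys. Rev.
D17 (1978) 1583.
\bibitem{BC} L.S.~Brown and D.B.~Creamer, Phys. Rev. D18 (1978) 3695;
E.~Corrigan, P.~Goddard, H.~Osborn and S.~Templeton, Nucl. Phys. B159 (1979)
469.
\bibitem{SVZ} M.A.~Shifman, A.I.~Vainshtein and V.I.~Zakharov, Nucl. Phys. B163
(1980) 46. See also H.~Georgi and I.N.~McArthur, preprint HUTP-81/A011 (1981);
K.~Choi, C.W.~Kim and W.K.~Sze, Phys. Rev. Lett. 61 (1988) 794.
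\end{thebibliography}

\end{document}
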